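\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\em #1.}}{\qquad$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spectral degeneracy and numerical diffusion in Ulam's method for volume-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost-invariant sets of conservative systems are routinely computed from the leading eigenvectors of Ulam matrices, although the corresponding eigenvalues are created by the discretisation. We determine the limits of these eigenvalues and eigenvectors. The map is a $C^1$ volume-preserving diffeomorphism, with or without a hole, subject to two conditions on its position relative to the grid. No hyperbolicity, ergodicity or integrability is assumed. On the grid of side $1/N$, the eigenvalues within $O(N^{-2})$ of the unit circle are $\zeta(1-\mu N^{-2}+o(N^{-2}))$, where $\mu$ is an eigenvalue of a homogenised diffusion operator acting on the $H^1$ solutions of $u\circ T=\zeta u$, and the eigenvectors converge in $L^2$. For the Chirikov standard map with any parameter $K\notin\pi\Z$, this operator is given by one twelfth of the Dirichlet integral. In dimension two, nontrivial eigenvalues at distance $O(N^{-2})$ from $1$ occur exactly when the boundaries of invariant sets form a family of positive modulus. We also show that, whatever its order of magnitude, the relaxation time of the closed Ulam chain is comparable to that of the map perturbed by Gaussian noise of size $1/N$.
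\end{abstract}

\noindent{\em Keywords:\/} Ulam's method, almost-invariant sets, escape rate, standard map, homogenisation

\noindent{2020 MSC numbers:} 37M25, 37C30, 37E40, 35B27

\section{Introduction}

Ulam's method \cite{Ulam60} replaces a map $T$ by the Markov chain that jumps between cells of a grid with the probabilities $|A\cap T^{-1}A'|/|A|$. Eigenvalues of this chain close to $1$ are read as a sign of metastability, and level sets of the eigenvectors as almost-invariant sets \cite{DJ99}. The procedure has been used, for example, to locate ocean gyres \cite{FPET07}.

The usual justification is that the Ulam matrix approximates a quasi-compact transfer operator. This is correct for sufficiently expanding interval maps \cite{Li76,KL99}, and for Anosov maps if one uses Markov partitions \cite{F95} or adds smoothing \cite{BKL02}; see \cite{CF20} for a more recent account. It does not explain the applications to incompressible flows and Hamiltonian maps. There regular and chaotic motion coexist, and the transfer operator has no spectral gap to approximate. The gap of the matrix is produced by the grid and closes as the grid is refined. Numerical studies of such spectra include \cite{JMM04,FS10}.

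Froyland, Murray and Stancevic \cite{FMS11} asked why these spurious eigenvalues nevertheless give good answers in nonuniformly hyperbolic, multidimensional systems. They treated a one-dimensional test case, the Pomeau--Manneville map with a fixed point of the form $x+cx^{1+\alpha}$. For a model of the discretisation they found the scaling of the eigenvalue and the limit of the positive part of its eigenfunction, and they observed the corresponding gap $N^{-\alpha}$ in Ulam matrices. In this paper we answer their question for volume-preserving diffeomorphisms in any dimension, working with the unmodified Ulam matrix on the standard grid.

The closest earlier results concern true diffusion. For an incompressible flow with small molecular diffusion, the slowest modes are governed by the $H^1$ first integrals and eigenfunctions of the flow. This was shown by Berestycki, Hamel and Nadirashvili \cite{BHN05} for the principal Dirichlet eigenvalue, by Constantin, Kiselev, Ryzhik and Zlato\v{s} \cite{CKRZ08} for relaxation, and by Franke, Hwang, Pai and Sheu \cite{FHPS10} for the spectral gap. Relaxation times of maps with additive noise are studied in \cite{FNW04,FI19}. We take from these works the idea that $H^1$ eigenfunctions are the right limit objects.

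Their theorems do not apply to Ulam's method. Averaging over cells moves no mass from one cell to another, so any diffusion must come from the misalignment of the grid with its images. Moreover, the rounding error has in general a bias of order $1/N$, as large as its fluctuation, and we have to follow it for $N^2$ steps.

Our main results are as follows.

\paragraph{Numerical diffusion.} Under a transversality condition, the relaxation time of the Ulam chain is comparable to that of $T$ with additive noise of size $1/N$ (Theorem~\ref{th.noise}). This holds whether that time is logarithmic, diffusive or an intermediate power of $N$.

\paragraph{Leading eigenvalues and eigenfunctions.} We describe the whole spectrum within $O(N^{-2})$ of the unit circle, and the chain at times of order $N^2$ (Theorem~\ref{th.limit}). Under a non-resonance condition the rescaled eigenvalues converge along the full sequence of grids (Theorem~\ref{th.unique}). Level sets of the eigenvectors with eigenvalue $1-O(N^{-2})$ approach exactly invariant sets. For the standard map the limit is explicit (Corollary~\ref{cor.std}).

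\paragraph{Barriers and escape.} The scale $N^{-2}$ has a geometric meaning. The escape rate of the Ulam chain into a hole is of this order if and only if the boundaries of invariant sets avoiding the hole form a family of positive modulus. In dimension two the same criterion applies to the eigenvalues of the closed system (Theorem~\ref{th.barrier}). A family of KAM curves meets the criterion, and a single invariant curve does not.

\paragraph{Outline of the paper.} Section~\ref{sec.setting} gives the definitions and hypotheses. Section~\ref{sec.results} presents a heuristic model and states the results. Section~\ref{sec.noise} proves a coercivity estimate and the comparison with noise. Section~\ref{sec.eigen} constructs and identifies the limit operators. Section~\ref{sec.barrier} proves the geometric criterion. Section~\ref{sec.examples} treats examples and shows that the hypotheses hold in generic coordinates.

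\section{Ulam matrices and first integrals}\label{sec.setting}

Let $X$ be $\TT^d=\R^d/\Z^d$ or $\R^d$, with $d\ge2$, and let $T$ be a $C^1$ diffeomorphism of $X$ preserving Lebesgue measure $|\cdot|$. Fix a nonempty compact set $\Omega\subset X$; its complement is the {\em hole}. The system is {\em closed\/} if $\Omega=X=\TT^d$ and {\em open\/} otherwise. The survivor set is $\Lambda=\bigcap_{n\in\Z}T^n\Omega$. Norms and inner products are those of $L^2(X)$ unless indicated, and $Uf=f\circ T$ is the unitary Koopman operator. We write $a\asymp b$ if $a/b$ lies between two positive constants, independent of $N$ for $N$ large.

Partition $X$ into the cubes $(j+[0,1)^d)/N$, $j\in\Z^d$, called {\em cells}. Let $E=E_N$ be the operator of averaging over cells, and let $Q=I-E$. Let $\VV_N$ be the space of functions that are constant on cells and vanish on cells disjoint from $\Omega$. Write $E^\Omega$ for the orthogonal projection onto $\VV_N$. The {\em Ulam matrix\/} $(|A\cap T^{-1}A'|/|A|)$, indexed by the cells meeting $\Omega$, is the matrix on $\VV_N$ of the contraction
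\[
P_N=E^\Omega UE^\Omega .
\]
Its eigenvalues, with algebraic multiplicity, are ordered so that $\lambda_1(N)\ge|\lambda_2(N)|\ge\cdots$. In the closed case $\lambda_1(N)=1$. In the open case $-\log\lambda_1(N)$ is the escape rate of the chain.

For $|\zeta|=1$ put
\[
\HH_\zeta=\{u\in H^1(X): Uu=\zeta u,\ u=0\text{ a.e. outside }\Omega\},
\]
and let $\Pi_\zeta$ be the orthogonal projection onto its closure in $L^2$. The elements of $\HH_1$ are the {\em first integrals}. These spaces are mutually orthogonal in $L^2$, so only countably many are nonzero. If $u\in\HH_\zeta$, then $u$ and $\nabla u$ vanish a.e.\ outside $\Lambda$, and
\begin{equation}\label{e.grad}
\nabla u(T^nx)=\zeta^nDT^n(x)^{-\top}\nabla u(x).
\end{equation}
In particular the set $\{\nabla u\neq0\}$ is invariant. By Poincar\'e recurrence, $\nabla u=0$ a.e.\ on the set where all Lyapunov exponents are nonzero.

\subsection*{Position of the grid}

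The first hypothesis says that no face of the grid stays parallel to the grid along a whole surviving orbit.
\begin{itemize}
\item[(Tr)] For every $x\in\Omega$ and $1\le i\le d$ there is $n\in\Z$ such that either $T^nx\notin\Omega$, or no row of $DT^n(x)$ is parallel to the basis vector $e_i$.
\end{itemize}
The second excludes arithmetic relations between successive rounding errors. A {\em phase\/} is a map $\Phi:X\to\R/\Z$ given by a finite sum $\Phi(x)=\sum_nk_n\cdot T^nx$ with $k_n\in\Z^d$. Two sums that define the same map are the same phase. The phases form a countable group $\Gamma$.
\begin{itemize}
\item[(NR)] For every $\Phi\in\Gamma\setminus\{0\}$ and a.e.\ $x\in\Lambda$ we have $\nabla\Phi(x)\neq0$. If $d\ge3$ we also require that $DT^n(x)^{-\top}\nabla\Phi(x)$ tends to $0$ neither as $n\to+\infty$ nor as $n\to-\infty$.
\end{itemize}
If $d=2$, $T$ is analytic and $T(0)=0$, then (NR) is automatic, since a nonzero phase vanishes at the origin and is therefore nonconstant. Proposition~\ref{prop.generic} shows that every smooth map of the torus with nondegenerate periodic points satisfies both hypotheses in generic coordinates.

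Some hypothesis is needed. If $0\in\Omega$ and $T(x)=x+O(|x|^{1+\alpha})$, then (Tr) fails at the origin and $P_N$ has a diagonal entry $1-O(N^{-\alpha})$. This is the mechanism of \cite{FMS11}, and for $\alpha>2$ it gives slower escape than anything described below.

\section{Coarse graining, numerical diffusion, and a rounding model}\label{sec.results}

We begin with a heuristic. One step of the Ulam chain applies $T$ and then resamples the position within its cell. A first integral $u$ changes only at the second stage, by about $\nabla u\cdot(s'-s)/N$, where $s$ and $s'$ are the old and new positions in the rescaled cell. Suppose these positions were all independent and uniform. The increments would then have variance $|\nabla u|^2/(6N^2)$, and on the time scale $N^2$ one would see a diffusion across invariant sets with Dirichlet form $\frac1{12}\int|\nabla u|^2$.

The positions are not independent, because each old position is determined by the preceding new one and its cell. Our results say that the model still gives the right orders of magnitude and the right function spaces, while the form itself requires a correction in general.

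\paragraph{Comparison with noise.} Let $q$ be an even probability density on $\R^d$ with finite second moment and nonnegative Fourier transform, for instance a Gaussian. Let $G_N$ be convolution with $N^dq(N\cdot)$. For a contraction $B$ preserving the space $L^2_0$ of mean-zero functions, the {\em relaxation time\/} is
\[
\tau(B)=\inf\{n:\|B^n|_{L^2_0}\|\le1/2\}.
\]

\begin{theorem}\label{th.noise}
Let the system be closed and satisfy (Tr). Then, uniformly in $f\in L^2$ and $|z|<1$,
\begin{equation}\label{e.compare}
\re\sum_{n\ge0}z^n\ip{(E_NU)^nf}{f}\ \asymp\ \re\sum_{n\ge0}z^n\ip{(G_NU)^nf}{f}.
\end{equation}
Consequently $\tau(P_N)\asymp\tau(G_NU)$.
\end{theorem}

Thus bounds on dissipation times of noisy maps, such as those of \cite{FNW04,FI19}, also hold for Ulam matrices, and conversely.

\paragraph{The outer spectrum.} We consider sesquilinear forms $a_\zeta$ on $\HH_\zeta$ such that
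\begin{equation}\label{e.form}
\re a_\zeta(u,u)\ge c_0\|\nabla u\|^2,\qquad |a_\zeta(u,v)|\le\tfrac16\|\nabla u\|\,\|\nabla v\|,
\end{equation}
with $c_0>0$. Such a form defines an m-sectorial operator $L_\zeta$ with compact resolvent on the range of $\Pi_\zeta$, through $\ip{L_\zeta u}{v}=a_\zeta(u,v)$ \cite[Chapter VI]{Kato}. Let $\gamma_1\le\gamma_2\le\cdots$ list the real parts of the eigenvalues of all the $L_\zeta$, with algebraic multiplicity. Only finitely many lie below any given bound, by Rellich's theorem. If the list is finite we continue it with $+\infty$.

\begin{theorem}\label{th.limit}
Assume (Tr). There is $c_0>0$ such that every sequence $N\to\infty$ has a subsequence along which the following hold, for some forms $a_\zeta$ satisfying (\ref{e.form}).
\begin{enumerate}
\item For every $\zeta$, $\ (I+N^2(I-\bar\zeta P_N))^{-1}\to(I+L_\zeta)^{-1}\Pi_\zeta$ in operator norm.
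\item An eigenvalue $\mu$ of $L_\zeta$ of algebraic multiplicity $m$ gives exactly $m$ eigenvalues
\[
\zeta\big(1-\mu N^{-2}+o(N^{-2})\big)
\]
of $P_N$, whose total spectral projection converges in norm to that of $\mu$. There are no other eigenvalues within $O(N^{-2})$ of the unit circle. In particular $N^2(1-|\lambda_k(N)|)\to\gamma_k$ for every $k$.
\item Uniformly for $n/N^2$ in compact subsets of $(0,\infty)$,
\[
\Big\|P_N^n-\sum_\zeta\zeta^ne^{-nL_\zeta/N^2}\Pi_\zeta\Big\|\to0 .
\]
\end{enumerate}
\end{theorem}

By part 2, normalised eigenvectors of $P_N$ or $P_N^*$ for these eigenvalues are precompact in $L^2$, with limits in $\HH_\zeta$. If real eigenvectors $u_N$ converge to $u\in\HH_1$, then for a.e.\ $t$ the computed sets $\{u_N>t\}$ converge in measure to $\{u>t\}$. This set is exactly invariant, and it has finite perimeter by the coarea formula.

\begin{theorem}\label{th.unique}
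Assume (Tr) and (NR). Then the forms $a_\zeta$ do not depend on the subsequence, so Theorem~\ref{th.limit} holds as $N\to\infty$ through all integers. They are given by the cell problem (C1)--(C3) and formula (\ref{e.formula}) below. If $d=2$ and the periodic points of $T$ have measure zero, then $L_1$ is self-adjoint.
\end{theorem}

\begin{corollary}\label{cor.std}
Let $T(x,y)=(x+y+f(x),\,y+f(x))$ on $\TT^2$, where $f(x)=\frac K{2\pi}\sin2\pi x$ and $K\notin\pi\Z$. For any hole, Theorem~\ref{th.limit} holds along the full sequence with $a_\zeta(u,v)=\frac1{12}\int\nabla u\cdot\nabla\bar v$. In particular, for the closed system,
\[
\lim_{N\to\infty}N^2(1-|\lambda_2(N)|)=\frac1{12}\inf\Big\{\|\nabla u\|^2: u\in\bigcup_\zeta\HH_\zeta,\ \int u=0,\ \|u\|=1\Big\}.
\]
\end{corollary}

\paragraph{Barriers.} It remains to say when the limits are finite. A {\em barrier\/} is a set $A\subset\Omega$, invariant up to measure zero, with finite nonzero perimeter. Let $\per_A$ be its perimeter measure. Following Fuglede \cite{Fug57}, a family of barriers has {\em zero modulus\/} if there is a Borel function $\rho\ge0$ in $L^2$ with $\int\rho\,d\per_A=\infty$ for every $A$ in the family. Otherwise it has {\em positive modulus}. A family whose perimeter measures are all carried by one Lebesgue null set has zero modulus.

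\begin{theorem}\label{th.barrier}
Assume (Tr), and let $\mathcal B$ be the family of all barriers.
\begin{enumerate}
\item Let the system be open. If $\mathcal B$ has positive modulus then $1-\lambda_1(N)\asymp N^{-2}$. Otherwise $N^2(1-\lambda_1(N))\to\infty$.
\item Let the system be closed and $d=2$. If $\mathcal B$ has positive modulus then, for every $k\ge2$, the $k$th closest eigenvalue to $1$ is at distance $\asymp N^{-2}$ from it, and $1-|\lambda_k(N)|\asymp N^{-2}$. Otherwise $N^2\min_{k\ge2}|1-\lambda_k(N)|\to\infty$.
\end{enumerate}
\end{theorem}

One nondegenerate elliptic periodic orbit of a smooth planar map, lying in the interior of $\Omega$, is enough for positive modulus; see Section~\ref{sec.examples}.

We obtain no rates of convergence. Further than $O(N^{-2})$ from the unit circle we control correlations and relaxation times, but not individual eigenvalues. For closed systems with $d\ge3$ we do not prove that $L_1$ has a nonzero eigenvalue whenever $\HH_1$ contains a nonconstant function; part 3 of Theorem~\ref{th.limit} shows that the relaxation time is then of order $N^2$.

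\section{Numerical diffusion}\label{sec.noise}

\subsection{Step functions and coercivity}

Put $\Delta_yu=N(u(\cdot+y/N)-u)$ and $\nabla_Nu=(\Delta_{e_i}u)_{i\le d}$. For $u\in\VV_N$ and $0<\eta\le1$,
\begin{equation}\label{e.shift}
\Big\|\sup_{|y|\le\eta}|\Delta_yu|\Big\|^2\le C\eta\|\nabla_Nu\|^2,\qquad\|\Delta_yu\|\le C(1+|y|)\|\nabla_Nu\|.
\end{equation}
Indeed, the supremum vanishes at distance greater than $\eta/N$ from the faces, and elsewhere it is at most $N$ times a sum of jumps between nearby cells. The second bound follows from the first by the triangle inequality.

Let $\sigma(\theta)=(\{\theta_i\}-\frac12)_{i\le d}$ be the periodic sawtooth. For $v\in H^1$,
\begin{equation}\label{e.saw}
\|NQv-\nabla v\cdot\sigma(Nx)\|\to0,\qquad\|NQv\|^2\to\tfrac1{12}\|\nabla v\|^2 .
\end{equation}
This is Taylor's formula for smooth $v$. It extends to $H^1$ by density, since $\|NQv\|\le C\|\nabla v\|$ by Poincar\'e's inequality on each cell.

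\begin{lemma}\label{lem.coercive}
Assume (Tr). There is $c_0>0$ such that for large $N$, all $u\in\VV_N$ and all $|\omega|=1$,
\[
c_0\|\nabla_Nu\|^2\le\tfrac12N^2\|(U-\omega)u\|^2=N^2\re\ip{(I-\bar\omega P_N)u}{u}.
\]
\end{lemma}

\begin{proof}
The equality holds because $U$ is unitary and $\ip{P_Nu}{u}=\ip{Uu}{u}$. Fix $x\in\Omega$ and $i$, and take $n$ from (Tr). We claim that for large $N$ and all pairs of cells $A$, $A'=A+e_i/N$ in a small neighbourhood of $x$,
\begin{equation}\label{e.jump}
N^{-d}|u(A)-u(A')|^2\le C\int_{A\cup A'}|U^nu-\omega^nu|^2 .
\end{equation}
If $T^nx\notin\Omega$ then $U^nu=0$ on $A\cup A'$, and (\ref{e.jump}) is clear.

Otherwise each coordinate $(T^n)_j$ has, near $x$, a derivative bounded away from zero in some fixed direction orthogonal to $e_i$. The part of the common face of $A$ and $A'$ on which $N(T^n)_j$ is within $\epsilon$ of an integer therefore has relative area $O(\epsilon)$. For a fixed small $\epsilon$, the middle half of the face contains a point where all the $N(T^n)_j$ are at distance at least $\epsilon$ from $\Z$. A ball of radius $c/N$ about this point lies in $A\cup A'$ and is mapped by $T^n$ into a single cell. So $U^nu$ is constant on the ball, while $u$ takes the values $u(A)$ and $u(A')$ on its two halves. This proves (\ref{e.jump}).

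Cover $\Omega$ by finitely many such neighbourhoods, sum (\ref{e.jump}), and use $\|(U^n-\omega^n)u\|\le|n|\,\|(U-\omega)u\|$.
\end{proof}

\begin{corollary}\label{cor.compact}
Assume (Tr). Let $u_N\in\VV_N$ be bounded, let $|\omega_N|=1$, and suppose $\limsup\frac12N^2\|(U-\omega_N)u_N\|^2\le M$. Then along a subsequence $\omega_N\to\zeta$ and $u_N\to u$ in $L^2$, where $u\in\HH_\zeta$ and $c_0\|\nabla u\|^2\le M$.
\end{corollary}

\begin{proof}
Let $\tilde u_N$ be the convolution of $u_N$ with the normalised indicator of $[0,1/N)^d$. Then $\|\nabla\tilde u_N\|\le\|\nabla_Nu_N\|$, and $\|\tilde u_N-u_N\|=O(1/N)$ by (\ref{e.shift}). Lemma~\ref{lem.coercive} and Rellich's theorem give a limit $u\in H^1$ with the stated bound. It satisfies $Uu=\zeta u$ and vanishes outside the closed set $\Omega$.
\end{proof}

\subsection{Comparison with additive noise}

The argument is a comparison of resolvents of the kind used for non-reversible Markov processes \cite{KLO12}, followed by a discrete Gearhart--Pr\"uss estimate (compare \cite{Wei21}).

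\medskip
\begin{proof}[Proof of Theorem~\ref{th.noise}]
Write $z=r\bar\omega$ with $0\le r<1$ and $|\omega|=1$, and put $V=\bar\omega U$. Let $J$ stand for $E$ or $G=G_N$. In both cases $0\le J\le I$. Put $[u]_J^2=\ip{(I-J)u}{u}$ and $\mathcal D_J(u)=\re\ip{(I-JV)u}{u}$. Expanding the right-hand side shows that
\begin{equation}\label{e.DJ}
2\mathcal D_J(u)=[u]_J^2+[Vu]_J^2+\ip{J(V-I)u}{(V-I)u}.
\end{equation}
Since $[\cdot]_J$ is a seminorm bounded by $\|\cdot\|$, it follows that
\begin{equation}\label{e.DJ2}
\mathcal D_J(u)\asymp[u]_J^2+\|(V-I)u\|^2 .
\end{equation}

Now $1-\hat q(\xi)\asymp\min(1,|\xi|^2)$, so Parseval's identity gives
\[
[u]_E^2=\|Qu\|^2\le\int_{[-1,1]^d}\|u(\cdot+y/N)-u\|^2dy\le C[u]_G^2 .
\]
In the other direction, (\ref{e.shift}) and Lemma~\ref{lem.coercive} give
\[
[Eu]_G^2=\frac1{2N^2}\int q(y)\|\Delta_yEu\|^2dy\le C\|(V-I)Eu\|^2 ,
\]
and hence $[u]_G\le C(\|(V-I)u\|+\|Qu\|)$. By (\ref{e.DJ2}), $\mathcal D_E\asymp\mathcal D_G$.

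Let $A_J=I-zJU$ and $S_J(u)=\re\ip{A_Ju}{u}=(1-r)\|u\|^2+r\mathcal D_J(u)$. Then $S_E\asymp S_G$. Since $A_E-A_G=r(I-E)V-r(I-G)V$, identity (\ref{e.DJ}) also gives
\[
|\ip{(A_E-A_G)u}{v}|\le r[Vu]_E[v]_E+r[Vu]_G[v]_G\le CS_E(u)^{1/2}S_E(v)^{1/2}.
\]
Put $u_J=A_J^{-1}f$. The two sides of (\ref{e.compare}) are $S_E(u_E)$ and $S_G(u_G)$. Pairing $A_E(u_E-u_G)=(A_G-A_E)u_G$ with $u_E-u_G$ gives $S_E(u_E-u_G)\le CS_E(u_G)$. Thus $S_E(u_E)\le CS_G(u_G)$. Exchanging $E$ and $G$ proves (\ref{e.compare}).

For a contraction $B$ of $L_0^2$ let $M=\sup_{|z|<1}\|\re(I-zB)^{-1}\|$. Clearly $M\le\sum_n\|B^n\|\le2\tau(B)$. Conversely, the operator
\[
H(z)=2\re(I-zB)^{-1}-I=(I-\bar zB^*)^{-1}(I-|z|^2B^*B)(I-zB)^{-1}
\]
satisfies $0\le H(z)\le2M$. Its Fourier coefficients of index $n\ge0$ on the circle $|z|=r$ are $r^nB^n$. Hence
\[
\sum_{n\ge0}r^{2n}\|B^nf\|^2\le\int_0^1\|H(re^{2\pi it})f\|^2dt\le2M\int_0^1\ip{H(re^{2\pi it})f}{f}\,dt=2M\|f\|^2 .
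\]
Letting $r\to1$ gives $(n+1)\|B^n\|^2\le2M$, so $\tau(B)\le8M$. With (\ref{e.compare}) this yields $\tau(EU)\asymp\tau(GU)$. Finally $(EU)^{n+1}=P_N^nU$ for $n\ge1$, so $\tau(EU)$ and $\tau(P_N)$ differ by at most $1$.
\end{proof}

\section{On the leading eigenfunctions}\label{sec.eigen}

Throughout this section (Tr) is assumed.

\subsection{Location of the outer spectrum}

If $v\in\HH_\zeta$ then $E^\Omega v=Ev$, and $\ip{Uu}{v}=\zeta\ip uv$ for every $u$. If $u\in\VV_N$ then $\ip u{Qv}=0$. Therefore, for any scalar $\omega$,
\begin{equation}\label{e.key}
\ip{(P_N-\zeta)u}{v}=-\ip{(U-\omega)u}{Qv}\qquad(u\in\VV_N,\ v\in\HH_\zeta).
\end{equation}
In what follows both factors on the right are $O(1/N)$. This is why the bias of the rounding errors contributes only at order $N^{-2}$.

\begin{lemma}\label{lem.locate}
For every $M$ there are a finite subset $Z$ of the unit circle and a constant $M'$ with the following property for large $N$. If $\big||z|-1\big|\le MN^{-2}$ and $\|(P_N-z)u\|\le MN^{-2}$ for a unit vector $u\in\VV_N$, then $\operatorname{dist}(z,Z)\le M'N^{-2}$.
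\end{lemma}

\begin{proof}
Let $Z$ be the set of $\zeta$ for which $\HH_\zeta$ contains a unit vector $v$ with $c_0\|\nabla v\|^2\le2M$. It is finite, by orthogonality and Rellich's theorem. Take any sequence $z_N,u_N$ as in the statement and put $\omega_N=z_N/|z_N|$. By the equality in Lemma~\ref{lem.coercive}, $\frac12N^2\|(U-\omega_N)u_N\|^2\le2M$. By Corollary~\ref{cor.compact}, along a subsequence $u_N\to v\in\HH_\zeta$, with $\|v\|=1$ and $c_0\|\nabla v\|^2\le 2M$. So $\zeta\in Z$, and (\ref{e.key}) gives
\[
|z_N-\zeta|\,|\ip{u_N}{v}|\le MN^{-2}+\|(U-\omega_N)u_N\|\,\|Qv\|\le CMN^{-2},
\]
with $C$ independent of the sequence. Since $\ip{u_N}v\to1$, any $M'>CM$ will do.
\end{proof}

\subsection{Existence of the limit operators}

The construction of $a_\zeta$ follows the compactness proof for $H$-convergence \cite{MT97}.

\medskip
\begin{proof}[Proof of Theorem~\ref{th.limit}]
{\em 1.} Fix $\zeta$ and let $R_N=(I+N^2(I-\bar\zeta P_N))^{-1}$. This is a contraction, equal to $(1+N^2)^{-1}$ on $\VV_N^\perp$. Given $f\in L^2$, put
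\begin{equation}\label{e.gN}
u_N=R_NE^\Omega f,\qquad g_N=N(\bar\zeta U-I)u_N .
\end{equation}
The equation for $u_N$ reads
\begin{equation}\label{e.resolvent}
-NE^\Omega g_N=N^2(I-\bar\zeta P_N)u_N=E^\Omega f-u_N .
\end{equation}
Pairing it with $u_N$, and with $v\in\HH_\zeta$ using (\ref{e.key}), we obtain
\begin{equation}\label{e.pair}
\tfrac12\|g_N\|^2=\re\ip{f-u_N}{u_N},\qquad\ip{E^\Omega f-u_N}{v}=\ip{g_N}{NQv}.
\end{equation}

By the first identity and Corollary~\ref{cor.compact}, $R_Nf_N$ is precompact whenever $f_N$ is bounded, and its limit points lie in a bounded subset of $\HH_\zeta$. The same holds for $R_N^*$, since $I-\bar\zeta P_N$ and its adjoint have the same real part. Pass to a subsequence along which $R_N\to R$ in the weak operator topology. Then $R$ maps $L^2$ boundedly into $\HH_\zeta$, so it is compact, and $R_N^*\to R^*$ strongly. If $f_N\to f$ weakly, it follows that $R_Nf_N\to Rf$ weakly, and hence strongly by precompactness. Thus $\|R_N-R\|\to0$. If $\HH_\zeta=\{0\}$ then $R=0$ and no subsequence is needed. So a diagonal argument handles all $\zeta$ at once.

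Let $u=Rf$ and $\beta=\lim\|g_N\|$. By (\ref{e.pair}), (\ref{e.saw}) and Corollary~\ref{cor.compact},
\[
c_0\|\nabla u\|^2\le\tfrac12\beta^2=\re\ip{f-u}{u},\qquad|\ip{f-u}{v}|\le\beta\|\nabla v\|/\sqrt{12}.
\]
Taking $v=u$ gives $\beta\le2\|\nabla u\|/\sqrt{12}$. Therefore
\begin{equation}\label{e.bounds}
\re\ip{f-u}{u}\ge c_0\|\nabla u\|^2,\qquad|\ip{f-u}{v}|\le\tfrac16\|\nabla u\|\,\|\nabla v\|.
\end{equation}
Let $\|f\|_*$ be the norm of $\ip f\cdot$ in the antidual $\HH_\zeta^*$. By (\ref{e.bounds}), $\|f\|_*\asymp\|Rf\|_{H^1}$ and $\re\ip f{Rf}\ge c\|f\|_*^2$. The functionals $\ip f\cdot$ are dense in $\HH_\zeta^*$. So $R$ induces a bounded coercive operator $\HH_\zeta^*\to\HH_\zeta$, which is invertible by the Lax--Milgram theorem. Define $a_\zeta(u,v)=\ip{R^{-1}u}{v}-\ip uv$. Then (\ref{e.bounds}) gives (\ref{e.form}) by density, and $R=(I+L_\zeta)^{-1}\Pi_\zeta$.

{\em 2.} Under norm convergence of operators, the eigenvalues near an isolated eigenvalue of finite multiplicity converge to it, together with their total spectral projection, and no spectrum appears away from that of the limit \cite[Section IV.3]{Kato}. Applied to $R_N$, this describes the eigenvalues of $P_N$ within $O(N^{-2})$ of $\zeta$. By Lemma~\ref{lem.locate}, all eigenvalues within $MN^{-2}$ of the unit circle arise in this way from finitely many $\zeta$.

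{\em 3.} Put $t=n/N^2$ and use the formula
\[
P_N^n=\frac2{(n+1)(n+2)}\cdot\frac1{2\pi i}\oint_{|z|=\exp(N^{-2})}z^{n+2}(z-P_N)^{-3}dz .
\]
By Parseval's identity, $\oint\|(z-P_N)^{-1}f\|^2|dz|\le CN^2\|f\|^2$, and likewise for the adjoint. Fix a large $M$. By Lemma~\ref{lem.locate} there are a finite set $Z$ and a number $M''$ such that $\|(z-P_N)^{-1}\|\le N^2/M$ outside the arcs
\[
z=\zeta e^{s/N^2},\qquad\zeta\in Z,\quad s\in[1-iM'',1+iM''].
\]
Both $Z$ and $M''$ may be enlarged. By the Cauchy--Schwarz inequality, the complement of the arcs contributes $O(1/M)$ to $P_N^n$ in norm.

On the arc at $\zeta$, part 1 gives $N^{-2}(z-P_N)^{-1}\to\bar\zeta(s+L_\zeta)^{-1}\Pi_\zeta$ uniformly in $s$. This arc therefore contributes
\[
\zeta^n\,\frac2{t^2}\cdot\frac1{2\pi i}\int_{1-iM''}^{1+iM''}e^{ts}(s+L_\zeta)^{-3}\Pi_\zeta\,ds+o(1).
\]
As $M''\to\infty$ the first term tends to $\zeta^ne^{-tL_\zeta}\Pi_\zeta$, because $L_\zeta$ is sectorial. The terms with $\zeta\notin Z$ in the theorem act on orthogonal subspaces, and by (\ref{e.form}) and the definition of $Z$ their sum has norm at most $e^{-2Mt}$. Let $N$, $M''$ and $M$ tend to infinity in that order.
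\end{proof}

\subsection{The cell problem}

From now on (NR) is also assumed. We adapt two-scale convergence \cite{Ngu89,All92}, taking as fast variables the positions $NT^nx\bmod1$ along the entire orbit. Write $e(t)=e^{2\pi it}$.

Let $\hat\Gamma$ be the compact dual group of $\Gamma$, with its Haar probability measure. An element $f$ of $\mathbf H=L^2(\Lambda\times\hat\Gamma)$ has Fourier coefficients $f_\Phi\in L^2(\Lambda)$, $\Phi\in\Gamma$. The phases $k\cdot x$ form a copy of $\Z^d$ in $\Gamma$, and dually there is a measure-preserving projection $\theta:\hat\Gamma\to\TT^d$.

A bounded sequence $f_N$ in $L^2(X)$ has {\em two-scale limit\/} $f\in\mathbf H$ if $f_N\,e(-N\Phi)\to f_\Phi$ weakly in $L^2(\Lambda)$ for every $\Phi$. Every bounded sequence has a subsequence with such a limit. Indeed, by (NR) a nonzero phase maps Lebesgue measure on $\Lambda$ to an absolutely continuous measure, so $e(N\Phi)\to0$ weak-$*$ on $\Lambda$ by the Riemann--Lebesgue lemma. Distinct phases are thus asymptotically orthogonal, and the weak limits satisfy Bessel's inequality $\sum_\Phi\|f_\Phi\|^2\le\liminf\|f_N\|^2$.

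If $f_N$ has two-scale limit $f$, then:
\begin{itemize}
\item $f_N(\cdot+y/N)$ has limit $\tau_yf$, where $(\tau_yf)_\Phi=e(\nabla\Phi\cdot y)f_\Phi$;
\item the limit of $Uf_N$ has coefficient $f_\Phi\circ T$ at the phase $\Phi\circ T$;
\item $b(Nx)f_N$ has limit $b(\theta)f$, for every bounded $\Z^d$-periodic function $b$.
\end{itemize}
The first two follow by a change of variables. The third is clear for trigonometric polynomials, and follows in general by approximating $b$ in $L^2(\TT^d)$ and using bounded test functions.

Let $b(\theta,y)$ equal $1$ if $\{\theta\}+y\in[0,1)^d$, and $0$ otherwise. Then
\[
Qf(x)=\int_{[-1,1]^d}b(Nx,y)\big(f(x)-f(x+y/N)\big)dy .
\]
So $Qf_N$ has two-scale limit
\[
\bQ f=\int_{[-1,1]^d}b(\theta,y)(f-\tau_yf)\,dy .
\]
The operator $\bQ$ acts separately on each fibre $\{x\}\times\hat\Gamma$. On a fibre, $\tau_y$ is a translation of $\hat\Gamma$ that shifts $\theta$ by $y$. Since $b(\theta-y,y)=b(\theta,-y)$, the operator $\bQ$ is self-adjoint.

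Let $\mathbf W$ be the space of families $w=(w_\Phi)_{\Phi\ne0}$ of measurable functions with
\[
\|w\|_{\mathbf W}^2=\sum_{\Phi\neq0}\int_\Lambda\min(1,|\nabla\Phi|^2)\,|w_\Phi|^2<\infty .
\]
This expression is comparable to $\int_{[-1,1]^d}\|\tau_yw-w\|_{\mathbf H}^2\,dy$. Hence the formula for $\bQ$ also defines a bounded operator $\mathbf W\to\mathbf H$.

Given $p\in L^2(\Lambda;\mathbb C^d)$, we say that $(w,g)\in\mathbf W\times\mathbf H$ {\em solves the cell problem with data $p$} if
\begin{enumerate}
\item[(C1)] $\bQ w=-p\cdot\sigma(\theta)$;
\item[(C2)] $\bQ g=g$;
\item[(C3)] $g_{\Phi\circ T}=\bar\zeta\,w_\Phi\circ T-w_{\Phi\circ T}$ for every $\Phi\neq0$.
\end{enumerate}
These conditions are linear and do not involve $N$. They are preserved when $p$, $w$ and $g$ are multiplied by a bounded $T$-invariant function of $x$.

\begin{lemma}\label{lem.cell}
Let $u_N\in\VV_N$ converge to $u\in\HH_\zeta$. Suppose that $g_N=N(\bar\zeta U-I)u_N$ is bounded and that $E^\Omega g_N\to0$. Then every subsequential two-scale limit $g$ of $g_N$ belongs to a solution $(w,g)$ of the cell problem with data $\nabla u$. Along that subsequence, $\ip{g_N}{NQv}\to\ip g{\nabla v\cdot\sigma}_{\mathbf H}$ for all $v\in\HH_\zeta$.
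\end{lemma}

\begin{proof}
The last assertion follows from (\ref{e.saw}), and (C2) follows from $E^\Omega g_N\to0$.

By Lemma~\ref{lem.coercive} and (\ref{e.shift}), the maps $y\mapsto\Delta_yu_N\in L^2$ are locally bounded and equicontinuous. Along a further subsequence they have two-scale limits $F(y)$, continuous in $y$, with $F(y)_0=\nabla u\cdot y$. Translations commute, so $(\tau_{y'}-I)F(y)=(\tau_y-I)F(y')$. For $\Phi\neq0$ and a.e.\ $x\in\Lambda$, some rational $y'$ has $e(\nabla\Phi(x)\cdot y')\neq1$. Hence there are measurable functions $w_\Phi$ with
\[
F(y)_\Phi=(e(\nabla\Phi\cdot y)-1)\,w_\Phi\qquad\text{for all }y .
\]
Thus $F(y)=\nabla u\cdot y+\tau_yw-w$, and $w\in\mathbf W$.

Since $u_N$ is constant on cells, $\int b(Nx,y)\Delta_yu_N\,dy=0$. Passing to the limit, and using $\int b(\theta,y)\,y\,dy=-\sigma(\theta)$, gives (C1).

For (C3), write
\[
g_N(x+y/N)-g_N(x)=\bar\zeta\,(\Delta_{y_N(x)}u_N)(Tx)-\Delta_yu_N(x),
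\]
where $y_N(x)=N(T(x+y/N)-Tx)\to DT(x)y$ uniformly on $\Lambda$. By the first bound in (\ref{e.shift}), replacing $y_N(x)$ by a finitely-valued function within $\eta$ of it changes the right-hand side by $O(\sqrt\eta)$ in $L^2(\Lambda)$. We may therefore take the limit coefficient at $\Phi\circ T$ as if $y_N(x)$ were locally constant. Since $\nabla\Phi(Tx)\cdot DT(x)y=\nabla(\Phi\circ T)(x)\cdot y$, the result is (C3) multiplied by $e(\nabla(\Phi\circ T)\cdot y)-1$. As $y$ is arbitrary, (C3) follows.
\end{proof}

\subsection{Uniqueness of the limit}

The corrector $w$ need not lie in $\mathbf H$, so energy could enter the cell problem through phases with arbitrarily small gradient. The next lemma excludes this. Only the set where an eigenfunction has nonzero gradient matters.

\begin{lemma}\label{lem.energy}
Let $(w,g)$ solve the cell problem with data $p$. Let $B$ be an invariant subset of $\{\nabla v\neq0\}$ for some $v\in\HH_\zeta$, and let the subscript $B$ denote integration over $B\times\hat\Gamma$. Then
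\[
\re\ip g{p\cdot\sigma}_B=\tfrac12\|g\|_B^2 ,\qquad\text{and hence}\qquad\|g\|_B\le2\|p\cdot\sigma\|_B .
\]
\end{lemma}

\begin{proof}
For $\Phi\neq0$ put $\Phi_n=\Phi\circ T^{-n}$ and $\xi_n(x)=\nabla\Phi_n(T^nx)=DT^n(x)^{-\top}\nabla\Phi(x)$. We first check that, for a.e.\ $x\in B$, $\xi_n$ tends to zero in neither time direction. For $d\ge3$ this is part of (NR). For $d=2$, the number $|\det(\xi_n,\nabla v(T^nx))|$ does not depend on $n$, by (\ref{e.grad}) and area preservation. If it is nonzero, $|\xi_n|\ge c(x)/|\nabla v(T^nx)|$. If it is zero, $|\xi_n|=c(x)|\nabla v(T^nx)|$. In both cases $c(x)>0$, and the claim follows from Poincar\'e recurrence.

By (C2) and self-adjointness, $g_0=0$, and $\ip g{w'}_B=\ip g{\bQ w'}_B$ for all $w'\in\mathbf H$ with $w'_0=0$. The right-hand side is bounded by $C\|w'\|_{\mathbf W}$. So $g$ lies in the weighted $L^2$ space dual to $\mathbf W$. By density and (C1),
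\[
-\ip g{p\cdot\sigma}_B=\ip g{\bQ w}_B=\sum_{\Phi\neq0}\int_Bg_\Phi\overline{w_\Phi},
\]
with absolute convergence. By (C3),
\[
2\re g_\Phi\overline{w_\Phi}+|g_\Phi|^2=|w_{\Phi\circ T^{-1}}\circ T|^2-|w_\Phi|^2 .
\]
The left-hand side is absolutely integrable over $x\in B$ and $\Phi\ne0$. It remains to show that its total over each orbit $\{\Phi_n\}$ of phases is zero. Put $W_n(x)=|w_{\Phi_n}(T^nx)|^2$.

If the orbit is infinite, the total is $\int_B\sum_{n\in\Z}(W_{n+1}-W_n)$. For a.e.\ $x$ the series converges absolutely, so $W_n(x)$ has limits as $n\to\pm\infty$. Since $w\in\mathbf W$, also $\sum_n\min(1,|\xi_n|^2)W_n<\infty$ a.e. As $\xi_n$ does not tend to zero, both limits vanish, and the series telescopes to zero.

If the orbit has finite length $m$, the total is $\int_B(W_0\circ T^m-W_0)$, with an integrable integrand. This integral is zero when $W_0$ is replaced by $\min(W_0,k)$, and dominated convergence applies as $k\to\infty$.
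\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.unique}]
Let $R$ and $R'$ be two subsequential limits of $R_N$, and let $f\in L^2$. By (\ref{e.resolvent}) and (\ref{e.pair}), Lemma~\ref{lem.cell} applies to the sequence (\ref{e.gN}). It gives a solution $(w,g)$ with data $\nabla Rf$ such that
\begin{equation}\label{e.weak}
\ip{f-Rf}{v}=\ip g{\nabla v\cdot\sigma}_{\mathbf H}\qquad(v\in\HH_\zeta),
\end{equation}
and likewise a solution $(w',g')$ for $R'f$. Subtract the two identities, and take $v=Rf-R'f$ and $B=\{\nabla v\ne0\}$. The difference of the solutions has data $\nabla v$, so Lemma~\ref{lem.energy} gives
\[
-\|v\|^2=\re\ip{g-g'}{\nabla v\cdot\sigma}_B=\tfrac12\|g-g'\|_B^2\ge0 .
\]
Hence $R=R'$, and the full sequence converges.

Next, if $u,v\in\HH_\zeta$ and $(w,g)$ is {\em any\/} solution with data $\nabla u$, then
\begin{equation}\label{e.formula}
a_\zeta(u,v)=\ip g{\nabla v\cdot\sigma}_{\mathbf H}.
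\end{equation}
Indeed, by (\ref{e.weak}) every $u'$ in the domain of $L_\zeta$ has a solution $(w',g')$ for which (\ref{e.formula}) holds. On $B=\{\nabla v\neq0\}$, Lemma~\ref{lem.energy} gives $\|g-g'\|_B\le C\|\nabla(u-u')\|$. Now let $u'\to u$ in $H^1$.

Finally let $d=2$ and $\zeta=1$, and suppose that the periodic points have measure zero. The operator $L_1$ commutes with complex conjugation, so it suffices to show $a_1(u,v)=a_1(v,u)$ for real $u,v$ in its domain. Let $g^u$ and $g^v$ come from the corresponding cell problems.

The gradients of $u$ and $v$ are parallel a.e. Otherwise, since an $H^1$ function and its gradient agree with a $C^1$ function and its gradient outside a set of arbitrarily small measure \cite[Section 6.6]{EG92}, the map $(u,v)$ would be injective on a set of positive measure. By recurrence, almost every point of that set would be periodic.

So on $B=\{\nabla u\neq0\}$ we have $\nabla v=\varphi\nabla u$, where $\varphi$ is real and invariant by (\ref{e.grad}). Lemma~\ref{lem.energy}, applied with zero data on the sets $B\cap\{|\varphi|\le k\}$, gives $g^v=\varphi g^u$ on $B$. It also gives $g^u=0$ on $\{\nabla v\neq0\}\setminus B$. By (\ref{e.formula}), both $a_1(u,v)$ and $a_1(v,u)$ equal $\ip{\varphi g^u}{\nabla u\cdot\sigma}_B$.
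\end{proof}

\section{Barriers and escape rates}\label{sec.barrier}

The following lemma is a form of the duality between modulus and measures on a family of curves or surfaces; compare \cite{Fug57,ADS15}.

\begin{lemma}\label{lem.modulus}
The space $\HH_1$ contains a nonconstant function if and only if $\mathcal B$ has positive modulus.
\end{lemma}

\begin{proof}
If $\HH_1$ contains a nonconstant function, it contains a nonconstant $u\ge0$. The sets $\{u>t\}$ are barriers for a set of $t>0$ of positive measure. For any Borel $\rho\ge0$ in $L^2$, the coarea formula gives
\[
\int_0^\infty\Big(\int\rho\,d\per_{\{u>t\}}\Big)dt=\int\rho|\nabla u|<\infty .
\]
So the modulus is positive.

Conversely, suppose that $\mathcal B$ has positive modulus. A countable union of families of zero modulus has zero modulus. Hence there are a number $m$ and a smooth compactly supported vector field $Y$ such that the barriers with perimeter at most $m$ and $\int_A\operatorname{div}Y\ge1$ form a family $\mathcal B'$ of positive modulus. Let $\mathcal C$ be the weak-$*$ closed convex hull of their perimeter measures. It is a compact set of measures on $\Omega$.

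Suppose that no element of $\mathcal C$ has an $L^2$ density. By the Hahn--Banach theorem, $\mathcal C$ is strictly separated from the ball of radius $2^n$ in $L^2(\Omega)$. This gives $\rho_n\in C(\Omega)$ with $\|\rho_n\|\le2^{-n}$ and $\int\rho_n\,d\per_A\ge1$ for all $A\in\mathcal B'$. Then $\rho=\sum_n|\rho_n|$ shows that $\mathcal B'$ has zero modulus, a contradiction.

So a sequence of convex combinations $\sum_ic_i\per_{A_i}$ converges to a measure $\nu$ with $L^2$ density. By compactness in $BV$, the corresponding functions $\sum_ic_i1_{A_i}$ converge in $L^1$ along a subsequence. Their limit $u$ is bounded and invariant, and vanishes outside $\Omega$. It satisfies $|\nabla u|\le\nu$ and $\int u\operatorname{div}Y\ge1$. Thus it is a nonconstant element of $\HH_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.barrier}]
{\em 1.} In the open case the only constant in $\HH_1$ is $0$. If $\mathcal B$ has zero modulus then $\HH_1=\{0\}$. Since $\lambda_1(N)\ge0$, Theorem~\ref{th.limit} gives $N^2(1-\lambda_1(N))\to\infty$. In all cases Theorem~\ref{th.limit} and (\ref{e.form}) give $\liminf N^2(1-\lambda_1(N))>0$.

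If the modulus is positive, take a real $v\in\HH_1$ with $\|v\|=1$. We use a discrete version of the test-function argument of \cite{BHN05}. For $r>\lambda_1(N)$, the function $\phi=(r-P_N)^{-1}E^\Omega1$ is positive on all cells meeting $\Omega$, and $P_N\phi\le r\phi$. Jensen's inequality for the measure $v^2dx$ gives
\[
\int v^2\log\frac{U\phi\cdot E(v^2)}{P_N\phi\cdot v^2}\le\log\int_{\{E(v^2)>0\}}\frac{U\phi\cdot E(v^2)}{P_N\phi}=0 .
\]
Since $v$ is invariant, $\int v^2\log U\phi=\int v^2\log\phi$. Therefore
\[
-\log r\le\int v^2\log\frac{\phi}{P_N\phi}\le\int v^2\log\frac{v^2}{E(v^2)}\le CN^{-2}\|\nabla v\|^2,
\]
by the logarithmic Sobolev inequality on each cell. Let $r$ decrease to $\lambda_1(N)$.

{\em 2.} Consider any subsequential limit in Theorem~\ref{th.limit}. By (\ref{e.form}), the constants reduce $L_1$ and give the simple eigenvalue $0$. All other eigenvalues of all the $L_\zeta$ have real part at least $4\pi^2c_0$. This gives the lower bounds. Together with Lemma~\ref{lem.modulus} it also settles the case of zero modulus.

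If the modulus is positive, $\HH_1$ is infinite-dimensional, because it contains all Lipschitz functions of a nonconstant real first integral. We use the following completeness theorem \cite[Theorem V.6.1]{GK69}: if the numerical range of a compact operator lies in a sector of opening $\pi/p$ with $p\ge1$, and its singular values are $o(n^{-1/p})$, then its root vectors are complete.

By (\ref{e.form}), the numerical range of $(I+L_1)^{-1}$ lies in a sector of opening $\pi/p$ for some $p>1$. This operator has the form $\iota R\iota^*$, where $R:\HH_1^*\to\HH_1$ is bounded and $\iota:\HH_1\to L^2$ is the inclusion. For $d=2$ the singular values of $\iota$ are $O(n^{-1/2})$, so those of $(I+L_1)^{-1}$ are $O(n^{-1})$. The theorem applies, and since $(I+L_1)^{-1}$ is injective, $L_1$ has infinitely many eigenvalues. This holds for every subsequential limit, and the upper bounds follow.
\end{proof}

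\section{Examples}\label{sec.examples}

\subsection{The standard map}

\begin{proof}[Proof of Corollary~\ref{cor.std}]
The map is analytic and fixes the origin, so (NR) holds. The second column of $DT$ is $(1,1)$, which gives (Tr) for $i=1$. For $i=2$, write the orbit as $(x_n,y_n)$ and let $m\ge1$ be least with $f'(x_{-m})\neq0$. The first column of $DT^{-m}$ is then $(1,-f'(x_{-m}))$, so no row is parallel to $e_2$. If there were no such $m$, all the $x_{-m}$ would lie in $\{\frac14,\frac34\}$. Then $\pm K/2\pi=f(x_{-2})\equiv x_{-1}-2x_{-2}+x_{-3}\pmod1$ would lie in $\frac12\Z$, contrary to $K\notin\pi\Z$.

Given $u\in\HH_\zeta$, take $u_N=Eu$. By (\ref{e.saw}),
\[
g_N=(I-\bar\zeta U)NQu=\nabla u\cdot\sigma(N\,\cdot)-\bar\zeta\,(\nabla u\circ T)\cdot\sigma(NT)+o(1)
\]
in $L^2$. Each coordinate of $NT$ is $Ny$ plus a function of $x$. Integrating first in $y$ shows that $\sigma(NT)$ has mean zero on every cell, as does $\sigma(N\,\cdot)$. Approximating $\nabla u$ in $L^2$ by continuous fields, we get $Eg_N\to0$. So Lemma~\ref{lem.cell} and (\ref{e.formula}) apply to this sequence.

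The two-scale limit of the first term of $g_N$ is $\nabla u\cdot\sigma(\theta)$, which is carried by the nonzero multiples of the phases $x$ and $y$. The limit of the second is carried by the nonzero multiples of $x+y+f(x)$ and $y+f(x)$. These two sets of phases are disjoint, because $K\ne0$. Hence
\[
a_\zeta(u,v)=\ip{\nabla u\cdot\sigma}{\nabla v\cdot\sigma}_{\mathbf H}=\tfrac1{12}\int\nabla u\cdot\nabla\bar v .
\]
Each $L_\zeta$ is thus self-adjoint, and the formula for the gap is Rayleigh's principle.
\end{proof}

\subsection{Elliptic islands}

Let $d=2$ and let $T$ be $C^\infty$. Suppose that $T$ has an elliptic periodic orbit of period $m$ in the interior of $\Omega$, with no resonance of order at most four and with nonzero first Birkhoff coefficient. The KAM theorem with smooth interpolation \cite{Pos82,Laz93} gives the following. Every neighbourhood of a point of the orbit contains a $C^1$-embedded annulus $\TT\times[0,1]$ around that point, in which the circles $\TT\times\{t\}$ are $T^m$-invariant for all $t$ in a closed set $S$ of positive length.

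Let $A_t$ be the disc bounded by the circle $\TT\times\{t\}$. Then $u=\int_S1_{A_t}\,dt$ is Lipschitz, nonconstant and $T^m$-invariant. For a small neighbourhood the functions $u\circ T^j$, $0\le j<m$, have disjoint supports. So $\sum_{j<m}\zeta^{-j}u\circ T^j$ is a nonconstant element of $\HH_\zeta$ whenever $\zeta^m=1$. By Lemma~\ref{lem.modulus} the barriers have positive modulus, whatever the dynamics outside the island.

For the standard map, the fixed point $(\frac12,0)$ is elliptic when $0<K<4$, and has a resonance of order at most four only for $K=2,3$. Its twist is nonzero, since $f$ has no quadratic term there and a nonzero cubic term. So for $K\in(0,4)\setminus\{2,3,\pi\}$ and every $k\ge2$, the closed system satisfies
\[
|\lambda_k(N)|=1-\gamma_kN^{-2}+o(N^{-2}),\qquad0<\gamma_k<\infty .
\]

\subsection{Generic position of the grid}

\begin{proposition}\label{prop.generic}
Let $T$ be a $C^\infty$ volume-preserving diffeomorphism of $\TT^d$ with finitely many points of each period. Suppose that $DT^m(x)$ has infinite order whenever $T^mx=x$ and $m\ge1$. Then, for a residual set of $C^\infty$ volume-preserving diffeomorphisms $\Psi$, the map $\Psi T\Psi^{-1}$ satisfies (Tr) and (NR) for every $\Omega$.
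\end{proposition}

The assumption on $T$ is itself generic \cite{Rob70}.

\medskip
\begin{proof}
We work in the original coordinates, with $\Omega=\TT^d$. For $k\neq0$, the vector $D\Psi(x)^\top k$ can be moved in any direction by composing $\Psi$ with the flow of a divergence-free field supported near $x$. Let $S$ be a compact set with no points of period at most $m$, and let $k_0,\dots,k_m$ be nonzero. By compactness, any $\Psi$ lies in a smooth finite-dimensional family $\Psi_t$ such that
\[
t\mapsto\big(D\Psi_t(T^nx)^\top k_n\big)_{0\le n\le m}
\]
is a submersion for small $t$ and all $x\in S$.

If (Tr) fails at $(\Psi(x),i)$, then for each $n$ there is $j_n$ with $\nabla(\Psi_{j_n}\circ T^n)(x)$ parallel to $\nabla\Psi_i(x)$. Take $m=d+1$ and fix $i,j_1,\dots,j_m$. The conditions for $1\le n\le m$ define a set of pairs $(x,t)$ of codimension at least $d+1$, whose projection to the parameter space has measure zero. So the $\Psi$ for which they hold nowhere on $S$ form an open dense set. Exhaust the complement of the points of period at most $d+1$ by such sets $S$.

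At each of the finitely many remaining points $x$, of period $l$ say, no positive power of $DT^l(x)$ is scalar. So for a residual set of $\Psi$, the vector $\nabla\Psi_i(x)$ is not an eigenvector of any positive power of $DT^l(x)^\top$. Its direction then has an infinite orbit, which cannot stay among the $d$ directions $\nabla\Psi_j(x)$. This gives (Tr).

For (NR), let $V^\pm(x)$ be the space of $\xi$ with $DT^n(x)^{-\top}\xi\to0$ as $n\to\pm\infty$. These subspaces are proper, because $T$ preserves volume, and they do not depend on $\Psi$. Fix a nonzero finitely supported sequence $(k_n)$, and consider the set of $x$ with
\[
\sum_nDT^n(x)^\top D\Psi(T^nx)^\top k_n\in V^+(x)\cup V^-(x).
\]
For each $\epsilon>0$, the $\Psi$ for which this set has measure less than $\epsilon$ form an open set, by Fatou's lemma. They form a dense set, by the submersion property and Fubini's theorem. Intersecting over all $(k_n)$ and all rational $\epsilon$ gives (NR).
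\end{proof}

\end{document}
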